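# Homological projective duality for determinantal varieties from Koszul complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardara, Bolognesi and Faenzi proved that the varieties of $m\times n$ matrices of rank at most $r$ and at most $m-r$ have homologically projectively dual resolutions, both geometric and noncommutative. We give a short, self-contained proof, valid in every characteristic. The duality follows from a single computation with a counit. The noncommutative resolution is obtained without the theorems of Bott or Kempf, the Littlewood–Richardson rule, or a resolution of the diagonal.

## 1. The theorem and its earlier proofs

Let $k$ be an algebraically closed field. We write $D(-)$ and $D^-(-)$ for the bounded and bounded-above derived categories of coherent sheaves, or of coherent right modules. Pullbacks, pushforwards and tensor products are derived. Projective bundles parametrize rank one quotients.

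Let $\dim U=m\le n=\dim V$, let $0<r<m$, and put $s=m-r$ and $W=V\otimes U$. The Grassmannian $G$ of rank $r$ quotients of $U$ carries the tautological sequence
$$0\to S^\vee\to U\otimes\mathcal O_G\to Q\to0 .$$
Put $\mathcal O_G(1)=\det Q\cong\det S$. Then $\dim G=rs$ and $\omega_G\cong\mathcal O_G(-m)$. Consider
$$p\colon X=\mathbb P(V\otimes Q)\to G,\qquad q\colon Y=\mathbb P(V^\vee\otimes S)\to G .$$
The natural maps $f\colon X\to Z\subset\mathbb PW$ and $Y\to\check Z\subset\check P:=\mathbb PW^\vee$ resolve the varieties $Z$ and $\check Z$ of matrices of rank at most $r$ and at most $s$. Replacing $(U,V,r)$ by $(U^\vee,V^\vee,s)$ exchanges the two sides.

The projective bundle decompositions [O1] are the Lefschetz decompositions
$$D(X)=\langle\mathcal A,\mathcal A(1),\dots,\mathcal A(nr-1)\rangle,\qquad D(Y)=\langle\mathcal B(1-ns),\dots,\mathcal B(-1),\mathcal B\rangle, \tag{1}$$
where $\mathcal A=p^*D(G)$ and $\mathcal B=q^*D(G)$. Let $H\subset X\times\check P$ and $H_Z\subset Z\times\check P$ be the universal hyperplane sections. They are projective bundles over $X$ and $Z$.

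Following Kuznetsov [Ku], $Y$ is *HP dual* to $X$ if some kernel on $H\times_{\check P}Y$ defines a fully faithful functor $\Phi\colon D(Y)\to D(H)$ with
$$D(H)=\langle\Phi D(Y),\ \mathcal A(1)\boxtimes D(\check P),\dots,\mathcal A(nr-1)\boxtimes D(\check P)\rangle. \tag{2}$$
The definition for varieties with a sheaf of algebras is the same. Finally, put
$$T=p^*\Lambda^\bullet(Q^{\oplus s}),\qquad \mathcal R=R^0f_*\mathcal End(T),$$
where $\Lambda^\bullet$ is the sum of all exterior powers. Define $\check T$ on $Y$ and $\check{\mathcal R}$ on $\check Z$ symmetrically.

**Theorem.**

**(a)** *$X$ and $Y$ are HP dual with respect to the decompositions (1). The kernel is $\mathcal O_{X\times_GY}$, so the duality is relative over $G$.*

**(b)** *$(Z,\mathcal R)$ is a categorical resolution: $\mathcal R\cong\mathcal End(f_*T)$ is a coherent torsion-free algebra of finite homological dimension. The functor*
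$$\Psi=f_*\mathcal Hom(T,-)\colon D(X)\to D(Z,\mathcal R)$$
*is an equivalence. If $m=n$, the resolution is crepant in the sense of [VdB]: $Z$ is Gorenstein, $f_*T$ is reflexive, and $\mathcal R$ is maximal Cohen–Macaulay.*

**(c)** *$(Z,\mathcal R)$ and $(\check Z,\check{\mathcal R})$ are HP dual with respect to the images of (1).*

In characteristic zero these are the two main theorems of Bernardara, Bolognesi and Faenzi [BBF, Theorems 3.5 and 3.6]. Section 5 matches our algebra with theirs.

### Earlier proofs

In [BBF], part (a) is deduced from Kuznetsov's duality for projective bundles [Ku, Corollary 8.3]. The substance of that result is the categorical Cayley trick of Kuznetsov and Orlov, which is Proposition 1 below. The simplest proofs I know are those of Orlov [O2, Propositions 2.2 and 2.10] and Thomas [Th, Proposition 3.6]. The generalization in [JL] takes it as an input.

Both proofs have two main steps. Full faithfulness comes from computing the cohomology sheaves of $j^!j_*$ or $j^*j_*$ for a regular embedding $j$, and then applying Bott's formula. Generation needs a separate argument. In [Th] this uses Beilinson's theorem fibre by fibre, with a further computation where the fibre dimension jumps.

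For (b), [BBF] use Kapranov's exceptional collection [Ka] and the tilting theorem of Buchweitz, Leuschke and Van den Bergh [BLV1, BLV2]. The latter holds in every characteristic. Its proof uses Kempf vanishing, the Cauchy and Littlewood–Richardson filtrations, and the resolution of the diagonal. Efimov [Ef] treats the Grassmannian by a different method, using geometric invariant theory and modular representation theory.

### What is new

The contribution is the proof, which uses none of these results.

1. **One computation replaces both steps of the Cayley trick (§2).** Pushforward to the base detects isomorphisms in the residual category. After this pushforward, a Koszul complex shows that the counit is invertible. This gives full faithfulness and generation together, with no self-intersection formula and no analysis of fibres.
2. **The vanishing behind (b) needs no representation theory (§3).** Koszul complexes and Serre duality reduce it to the acyclicity of $\mathcal O(-1),\dots,\mathcal O(-N)$ on $\mathbb P^N$.

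The kernel in (a) is that of [Ku, O2], and $T$ is the bundle of [BLV2] up to multiplicities. The tilting and duality arguments of §4 are standard and are included for completeness. Generation there adapts an argument for $\mathbb P^N$ that [Th, §2.1] attributes to Addington.

Apart from textbook facts on coherent cohomology, duality and semiorthogonal decompositions, we quote only the classical fact that $Z$ is normal [HE].

## 2. The duality

Let $B$ be a smooth variety and $E$ a vector bundle of rank $e\ge2$ on $B$. Let $\sigma$ be a section of $E$ whose zero scheme $\iota\colon Y\hookrightarrow B$ has pure codimension $e$. On $\mathbb P(E)$, omitting pullbacks, we have
$$0\to N\to E\to\mathcal O(1)\to0. \tag{3}$$
The image of $\sigma$ in $\mathcal O(1)$ cuts out a divisor $H$, which contains $\Gamma=\mathbb P(E|_Y)$:
$$\begin{array}{ccc}\Gamma&\xrightarrow{\ j\ }&H\\ {\scriptstyle\tau}\downarrow\ \ &&\ \ \downarrow{\scriptstyle\pi}\\ Y&\xrightarrow{\ \iota\ }&B.\end{array}$$
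On $H$, the section $\sigma$ lies in $N$ and has zero scheme $\Gamma$. It is a regular section of $N$, because $H$ is Cohen–Macaulay and $\Gamma$ has codimension $e-1$ in $H$.

**Proposition 1.** *The functor $\Phi=j_*\tau^*$ is fully faithful, and*
$$D(H)=\langle\Phi D(Y),\ \pi^*D(B)(1),\dots,\pi^*D(B)(e-1)\rangle .$$

*Proof.* The sequence $0\to\mathcal O(-1)\to\mathcal O\to\mathcal O_H\to0$ gives $\pi_*\mathcal O_H=\mathcal O_B$, and $\pi_*\mathcal O_H(-t)=0$ for $1\le t\le e-2$. So the functors $\pi^*(-)(t)$ for $1\le t\le e-1$ are fully faithful, with semiorthogonal images. They have right adjoints. Hence the stated decomposition holds with $\Phi D(Y)$ replaced by
$$\mathcal C=\{F\in D(H):\ \pi_*(F(-t))=0\text{ for }1\le t\le e-1\}.$$
Since $\tau$ is a $\mathbb P^{e-1}$-bundle, $\Phi$ takes values in $\mathcal C$, and
$$\pi_*\Phi=\iota_* . \tag{4}$$
We must show that $\Phi\colon D(Y)\to\mathcal C$ is an equivalence. Its right adjoint is $\Phi^!=\tau_*j^!$.

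*(i) If $F\in\mathcal C$ and $\pi_*F=0$, then $F=0$.*

Here $\pi_*(F(t))$ vanishes for $e$ consecutive values of $t$. By the exact Koszul complex
$$0\to\Lambda^eE\otimes\mathcal O(-e)\to\dots\to E\otimes\mathcal O(-1)\to\mathcal O\to0,$$
it vanishes for all larger $t$. As $\mathcal O(1)$ is $\pi$-ample, $F=0$.

*(ii) For $F\in\mathcal C$, the counit $\Phi\Phi^!F\to F$ becomes invertible after applying $\pi_*$.*

The counit is the composite
$$j_*\tau^*\tau_*j^!F\longrightarrow j_*j^!F\longrightarrow F.$$
The first arrow becomes invertible because $\pi_*j_*=\iota_*\tau_*$ and $\tau_*\tau^*=\mathrm{id}$. By the Koszul resolution of $\mathcal O_\Gamma$,
$$j_*j^!F=R\mathcal Hom(\mathcal O_\Gamma,F)=F\otimes[\mathcal O_H\to N\to\Lambda^2N\to\cdots],$$
and the second arrow is the projection onto the first term. So it suffices to prove the case $t=0$ of
$$\pi_*(F(-t)\otimes\Lambda^aN)=0\qquad\text{for }0\le t<a. \tag{5}$$
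We use descending induction on $a$. For $a\ge e$ we have $\Lambda^aN=0$. For $a\le e-1$, tensor the sequence
$$0\to\Lambda^{a+1}N\to\Lambda^{a+1}E\to\Lambda^aN\otimes\mathcal O(1)\to0,$$
obtained from (3), with $F(-t-1)$. Then $\pi_*$ kills the first term by induction. It kills the second because $F\in\mathcal C$ and $1\le t+1\le e-1$. This proves (5).

The cone of the counit lies in $\mathcal C$, so by (i) and (ii) the counit is invertible on $\mathcal C$. If $\eta$ is the unit, the triangle identity now shows that $\Phi\eta$ is invertible. By (4) so is $\iota_*\eta$, and hence so is $\eta$. ∎

**Proof of (a).** Take $B=G\times\check P$ and $E=(V\otimes Q)\boxtimes\mathcal O(1)$, so that $e=nr\ge2$. Let $\sigma$ be given by the composite
$$\mathcal O_{\check P}(-1)\to W\otimes\mathcal O\to V\otimes Q .$$
Its zero scheme parametrizes lines in $V\otimes S^\vee$. It is therefore $Y=\mathbb P(V^\vee\otimes S)$, of codimension $nm-ns=e$.

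We have $\mathbb P(E)=X\times\check P$, with tautological bundle $\mathcal O_X(1)\boxtimes\mathcal O(1)$. The divisor $H$ is the universal hyperplane section, and $\Gamma=X\times_GY$. Moreover $\pi^*D(B)(t)=\mathcal A(t)\boxtimes D(\check P)$. Thus Proposition 1 is exactly (2). All components are admissible, since $H$ is smooth and projective.

The dual Lefschetz decomposition is built from the image of $\mathcal A$ under pullback to $H$ followed by the left adjoint $\Phi^*$. Taking left adjoints in (4) gives $\Phi^*\pi^*=\iota^*$. So this functor sends $p^*F$ to $q^*F$, and the image is $\mathcal B$, as in (1). By symmetry, $X$ is also HP dual to $Y$. ∎

## 3. Vanishing on the Grassmannian

A *polynomial* in a vector bundle is a finite direct sum of tensor products of its symmetric and exterior powers. It has *degree $d$* if the exponents in each product add up to $d$. A sheaf is *acyclic* if all its cohomology vanishes, including $\mathrm H^0$.

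**Lemma 2.** *If $M$ is a polynomial in $S$ of degree $d<rs$, then $M(-r)$ is acyclic.*

*Proof.* For $0\le t\le s$, let $\mathrm{Fl}_t$ be the variety of flags $U^\vee=K_0\supset K_1\supset\dots\supset K_t$ in which each $L_i=K_{i-1}/K_i$ has rank one. Then $\mathrm{Fl}_t=\mathbb P(K_{t-1})$ is a $\mathbb P^{m-t}$-bundle over $\mathrm{Fl}_{t-1}$, with tautological quotient $L_t$. For $\lambda\in\mathbb Z^t$, write $L^\lambda=\bigotimes L_i^{\lambda_i}$ and $|\lambda|=\sum\lambda_i$.

*Claim: if all $\lambda_i\ge-r$ and $|\lambda|<0$, then $L^\lambda$ is acyclic on $\mathrm{Fl}_t$.*

This is vacuous for $t=0$. Write $\lambda=(\mu,a)$ with $a\in\mathbb Z$, and induct first on $t$, then on $a$.

If $a<0$, then $-(m-t)\le-r\le a\le-1$, so the pushforward of $L^\lambda$ to $\mathrm{Fl}_{t-1}$ is zero.

If $a\ge0$, the pushforward is the subbundle
$$L^\mu\otimes\operatorname{Sym}^aK_{t-1}\ \subset\ L^\mu\otimes\operatorname{Sym}^aU^\vee .$$
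The larger bundle is acyclic by induction on $t$. The quotient is filtered by the bundles $L^{\mu+\nu}\otimes\operatorname{Sym}^bK_{t-1}$ with all $\nu_i\ge0$, $0\le b<a$ and $|\nu|+b=a$. These are the pushforwards of the $L^{(\mu+\nu,b)}$, which are acyclic by induction on $a$. This proves the claim.

The map $\mathrm{Fl}_s\to G$ is the full flag bundle of $S=U^\vee/K_s$, so pullback along it preserves cohomology. The pullback of $M(-r)$ is filtered by line bundles $L^\lambda$ with all $\lambda_i\ge-r$ and $|\lambda|=d-rs<0$. ∎

**Lemma 3.** *If $M$ is any polynomial in $Q$, then $\mathrm H^i(G,M(-s))=0$ for $i>0$.*

*Proof.* The tautological sequence gives exact Koszul complexes
$$0\to(\Lambda^aQ)^\vee\to\Lambda^aU^\vee\otimes\mathcal O\to\Lambda^{a-1}U^\vee\otimes S\to\dots\to\operatorname{Sym}^aS\to0,$$
$$0\to(\operatorname{Sym}^aQ)^\vee\to(\operatorname{Sym}^aU)^\vee\otimes\mathcal O\to(\operatorname{Sym}^{a-1}U)^\vee\otimes S\to\dots\to\Lambda^aS\to0.$$
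Taking tensor products and sums gives a finite resolution $0\to M^\vee\to C^0\to C^1\to\cdots$ in which $C^d$ is a polynomial in $S$ of degree $d$.

By Lemma 2, $C^d(-r)$ is acyclic for $d<rs$. Hence $\mathrm H^i(G,M^\vee(-r))=0$ for $i<rs=\dim G$. Since $\omega_G\cong\mathcal O_G(-r-s)$, Serre duality gives the lemma. ∎

Put $T_0=\Lambda^\bullet(Q^{\oplus s})$. The wedge pairing gives $T_0^\vee\cong T_0(-s)$. So for $i>0$ and $t\ge0$, Lemma 3 yields
$$\mathrm H^i\big(X,\mathcal End(T)\otimes\mathcal O_X(t)\big)=\mathrm H^i\big(G,T_0\otimes T_0\otimes\operatorname{Sym}^t(Q^{\oplus n})\otimes\mathcal O_G(-s)\big)=0 .$$
For $t\gg0$, the left side is the space of sections of the globally generated sheaf $(R^if_*\mathcal End(T))(t)$. That sheaf is therefore zero, and
$$f_*\mathcal End(T)=\mathcal R . \tag{6}$$
As $\mathcal O_X$ and $T$ are direct summands of $\mathcal End(T)$, their pushforwards are sheaves as well.

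## 4. The noncommutative resolutions

Let $Z'$ be either an open subset of $Z$ or the projective bundle $H_Z$. Put $X'=X\times_ZZ'$, a closed subscheme of $G\times Z'$. We keep the letters $f,p,T,\mathcal R,\Psi$ after this base change. Equation (6) remains true, since $Z'\to Z$ is flat.

**Lemma 4.** *The functor $\Psi\colon D(X')\to D(Z',\mathcal R)$ is an equivalence. Moreover, for $F\in D^-(X')$,*
$$\mathcal H^i(F)\ne0\ \Longrightarrow\ \mathcal H^{i+a}(\Psi F)\ne0\ \text{ for some }0\le a\le rs. \tag{7}$$

*Proof.* Choose a closed point $x$ in the support of $\mathcal H^i(F)$, and put $\gamma=p(x)$. The point $\gamma$ is the zero scheme of the map $S^\vee|_\gamma\otimes\mathcal O_G\to Q$, which is a section of $Q^{\oplus s}$. Let $\mathcal K$ be the pullback to $X'$ of its Koszul complex. It lies in degrees $[-rs,0]$, and its terms add up to $T^\vee$.

Near $x$, tensoring with $\mathcal K$ means taking successive cones of multiplication by elements $u\in\mathfrak m_x$. At each step, $\mathcal H^i/u\mathcal H^i$ embeds in $\mathcal H^i$ of the cone. So $\mathcal H^i(F\otimes\mathcal K)\ne0$ by Nakayama's lemma.

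All cohomology sheaves of $F\otimes\mathcal K$ are supported on $p^{-1}(\gamma)$, on which $f$ is a closed embedding. Hence $\mathcal H^i(f_*(F\otimes\mathcal K))\neq0$. Filtering $\mathcal K$ by its terms gives (7).

On $D^-$, the functor $\Psi$ has the left adjoint $\Theta M=f^{-1}M\otimes_{f^{-1}\mathcal R}T$. By (6), the unit $M\to\Psi\Theta M$ is invertible for $M=\mathcal R$. It is then invertible for every $M$, because locally $M$ has a bounded-above resolution by finite free modules and $f_*$ has finite cohomological dimension.

It follows that $\Psi$ kills the cone of the counit. By (7), this cone is zero. So $\Psi$ is an equivalence on $D^-$. It preserves boundedness, and by (7) so does its inverse. ∎

**Proof of (b).** Lemma 4 with $Z'=Z$ gives the equivalence.

*Finite homological dimension.* Let $Z'\subseteq Z$ be open. By (7), coherent $\mathcal R$-modules on $Z'$ correspond to complexes with cohomology in degrees $[-rs,0]$ on the smooth variety $X'$. So $\operatorname{Ext}^i$ between any two of them vanishes for $i>rs+2\dim X$.

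*The algebra.* The map $f$ is an isomorphism over the open set $v\colon Z^\circ\hookrightarrow Z$ of matrices of rank exactly $r$. In each fibre of $p$, the complement of $f^{-1}(Z^\circ)$ consists of the $r\times n$ matrices of rank less than $r$. It is empty or of codimension $n-r+1\ge2$.

Thus $R^0f_*\mathcal V=R^0v_*(\mathcal V|_{Z^\circ})$ for every vector bundle $\mathcal V$ on $X$. This sheaf is reflexive, since $Z$ is normal. In particular $f_*T$ and $\mathcal R$ are reflexive. Adjunction for $v$ gives, for the ordinary endomorphism sheaf,
$$\mathcal End(f_*T)=R^0v_*\mathcal End(T|_{Z^\circ})=\mathcal R .$$

*Crepancy.* We have $\omega_X\cong p^*\mathcal O_G(n-m)\otimes\mathcal O_X(-nr)$. If $m=n$, Grothendieck duality therefore gives
$$R\mathcal Hom(f_*\mathcal V,\omega_Z^\bullet)\cong f_*(\mathcal V^\vee)(-nr)[\dim X]$$
for every vector bundle $\mathcal V$ on $X$.

Take $\mathcal V=\mathcal O_X$. By (6) and normality, $f_*\mathcal O_X=\mathcal O_Z$. So $Z$ is Gorenstein, with $\omega_Z\cong\mathcal O_Z(-nr)$ and $f^*\omega_Z\cong\omega_X$.

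Now take the self-dual bundle $\mathcal V=\mathcal End(T)$. By (6), $R\mathcal Hom(\mathcal R,\mathcal O_Z)\cong\mathcal R$ is concentrated in degree zero. So $\mathcal R$ is maximal Cohen–Macaulay. ∎

**Proof of (c).** The equivalences $\Psi$ and $\check\Psi\colon D(Y)\to D(\check Z,\check{\mathcal R})$ commute with twisting by $\mathcal O(1)$. So they carry (1) to Lefschetz decompositions.

Since $H=X\times_ZH_Z$, Lemma 4 also gives an equivalence $\Psi_H\colon D(H)\to D(H_Z,\mathcal R)$. By flat base change and the projection formula, it sends $(F\boxtimes F')|_H$ to $(\Psi F\boxtimes F')|_{H_Z}$. Applying it to (2) gives
$$D(H_Z,\mathcal R)=\langle\Phi'D(\check Z,\check{\mathcal R}),\ (\Psi\mathcal A)(1)\boxtimes D(\check P),\dots,(\Psi\mathcal A)(nr-1)\boxtimes D(\check P)\rangle,$$
where $\Phi'=\Psi_H\Phi\check\Psi^{-1}$ is fully faithful. By the projection formula, its kernel is the pushforward of the bimodule $\mathcal Hom(T,\check T)$ along $X\times_GY\to H_Z\times_{\check P}\check Z$. ∎

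This completes the proof of the theorem.

## 5. Comparison with the formulation in [BBF]

Let $\operatorname{char}k=0$. The statements in [BBF] are phrased in terms of Kapranov's bundles $\Sigma^\alpha Q$, where $\alpha$ runs over the $\binom mr$ partitions with at most $r$ rows and $s$ columns. Schur functors are needed only for this translation. By Cauchy's formula
$$\Lambda^\bullet(Q\otimes k^s)=\bigoplus_\alpha\Sigma^\alpha Q\otimes\Sigma^{\alpha'}k^s,$$
the bundle $T_0$ is the sum of Kapranov's bundles with positive multiplicities.

**The algebra.** The algebra of [BBF] is $\mathcal End(f_*T')$, where $T'=\bigoplus_{\alpha,\ 0\le t<nr}(p^*\Sigma^\alpha Q)(t)$. Locally on $Z$, each of $T$ and $T'$ is a summand of a finite sum of copies of the other. So $f_*\mathcal Hom(T,T')$ gives an $\mathcal O_Z$-linear Morita equivalence between their algebra and $\mathcal R$. Hence (b) and (c) hold for their algebra too.

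**The exceptional collection.** It is also recorded in [BBF] that the decomposition of $D(X)$ in (1) is generated by $nr\binom mr$ exceptional bundles. This is Kapranov's theorem that the $\Sigma^\alpha Q$ form a full exceptional collection on $G$. It follows quickly from the above:

- By Lemma 3, there are no higher Ext groups between these bundles.
- The non-surjective maps have codimension $s+1\ge2$ in $\operatorname{Hom}(U,k^r)$. So a morphism $\Sigma^\alpha Q\to\Sigma^\beta Q$ is a $GL_r$-equivariant polynomial map $\operatorname{Hom}(U,k^r)\to\operatorname{Hom}(\Sigma^\alpha k^r,\Sigma^\beta k^r)$. It is homogeneous of degree $|\beta|-|\alpha|$. By Schur's lemma, the collection is exceptional when ordered by $|\alpha|$.
- Its span contains the structure sheaf of every closed point, by the Koszul complex in Lemma 4. So its orthogonal is zero, and it is full.

The consequences for linear sections [BBF, Corollary 3.7] follow from the theorem exactly as they do there, by Kuznetsov's general result [Ku, Theorem 1.1]. That result is not used in the proof above.

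## References

- **[BBF]** M. Bernardara, M. Bolognesi, D. Faenzi, *Homological projective duality for determinantal varieties*, Adv. Math. 296 (2016), 181–209.
- **[BLV1]** R.-O. Buchweitz, G. Leuschke, M. Van den Bergh, *On the derived category of Grassmannians in arbitrary characteristic*, Compos. Math. 151 (2015), 1242–1264.
- **[BLV2]** R.-O. Buchweitz, G. Leuschke, M. Van den Bergh, *Non-commutative desingularization of determinantal varieties, II: arbitrary minors*, IMRN 2016, no. 9, 2748–2812.
- **[Ef]** A. Efimov, *Derived categories of Grassmannians over integers and modular representation theory*, arXiv:1410.7462.
- **[HE]** M. Hochster, J. Eagon, *Cohen–Macaulay rings, invariant theory, and the generic perfection of determinantal loci*, Amer. J. Math. 93 (1971), 1020–1058.
- **[JL]** Q. Jiang, N. C. Leung, *Derived categories of projectivizations and flops*, arXiv:1811.12525.
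- **[Ka]** M. Kapranov, *On the derived categories of coherent sheaves on some homogeneous spaces*, Invent. Math. 92 (1988), 479–508.
- **[Ku]** A. Kuznetsov, *Homological projective duality*, Publ. Math. IHÉS 105 (2007), 157–220.
- **[O1]** D. Orlov, *Projective bundles, monoidal transformations, and derived categories of coherent sheaves*, Russian Acad. Sci. Izv. Math. 41 (1993), 133–141.
- **[O2]** D. Orlov, *Triangulated categories of singularities and equivalences between Landau–Ginzburg models*, arXiv:math/0503630.
- **[Th]** R. P. Thomas, *Notes on homological projective duality*, arXiv:1512.08985.
- **[VdB]** M. Van den Bergh, *Non-commutative crepant resolutions*, in *The Legacy of Niels Henrik Abel*, Springer, 2004, 749–770.
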